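\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{theorem}{{\bf THEOREM}}[section]
\newtheorem{lemma}{{\bf LEMMA}}[section]
\newtheorem{corollary}{{\bf COROLLARY}}[section]
\newtheorem{proposition}{{\bf PROPOSITION}}[section]
\newtheorem{example}{{\bf EXAMPLE}}[section]
\newtheorem{remark}{{\bf REMARK}}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\hfill$\blacksquare$}

\title[VORTICES AND THE SCHR\"ODINGER EQUATION]{REMARKS ON VORTICES AND THE DIFFUSION FORM OF THE SCHR\"ODINGER EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

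\begin{document}

\begin{abstract}
Nagasawa's correspondence between the Schr\"odinger equation and diffusions with creation and annihilation is extended to all solutions of finite energy, in any dimension. The rate is $V+2Q$, with $Q$ the quantum potential, and each path carries in addition the exponential of its winding angle. This last factor can be traded for other rates, even in a limit, if and only if the wave function has no vortices. The least error in relative entropy is computed exactly. In two or more dimensions it is positive for generic data.
\end{abstract}

\maketitle
\tableofcontents

\section{INTRODUCTION}

The resemblance between the Schr\"odinger equation (SE) and the heat equation has invited probabilistic readings of quantum mechanics (QM) ever since \cite{Sch}. Nelson attaches to a wave function $\psi$ a diffusion with density $|\psi|^2$. Nagasawa attaches to it two dual diffusion equations with creation and annihilation, whose path law is called a Schr\"odinger process. The books \cite{Nag,Nel} develop these theories. Carroll's survey \cite{C} reads Nagasawa's theorem (Theorem 3.1 there) as an identification of nonrelativistic QM with the theory of Schr\"odinger processes. It expresses the creation-annihilation rate through the quantum potential $Q$ (Proposition 6.1 there) and suggests further study of $Q$ in this setting.

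All this presupposes $\psi=\exp(R+iS)$ with $R$ and $S$ single valued and differentiable. But wave functions have nodes, the phase winds around them, and then $\exp(R\pm S)$ is not a function. We determine what survives, for every solution of finite energy.
\begin{enumerate}
\item Nelson's law $\N$ always has a Feynman--Kac representation with rate $V+2Q$, provided each path is weighted by $e^\Theta$. Here $\Theta$ is the angle through which $\psi$ turns along the path (Theorem \ref{tA}).
\item Let $\fS$ be the total variation closure of all Schr\"odinger processes, with arbitrary measurable rates. The least relative entropy of $\N$ with respect to a member of $\fS$ is the time integral of a vortex energy, which depends only on $|\psi|$ and the winding numbers of $\psi$. So $\N\in\fS$ if and only if these winding numbers vanish (Theorem \ref{tB}).
\item The condition always holds in one dimension. In higher dimensions it fails for an open dense set of data, and it fails generically even among data which start without vortices (Theorem \ref{tC}).
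\end{enumerate}
The link between probability and topology is a Poincar\'e lemma for densities of finite Fisher information (Theorem \ref{tP}). To our knowledge these statements are new. Section 2 describes the earlier work on which they build.

\section{BACKGROUND FOR THE SCHR\"ODINGER EQUATION}

Take $\hbar=m=1$ and consider on $[0,T]\times\R^d$ the equation of \cite[Section 3]{C},
\begin{equation}\label{SE}
iD\psi+\tfrac12\Delta\psi=V\psi;\qquad D=\partial_t+a\cdot\na .
\end{equation}
Here $V$ is real and Borel, and $a\in C_b^\infty$ is a real field with $\na\cdot a=0$. A \emph{finite energy solution} is a distributional solution with
$${\bf (A1)}\qquad \psi\in C([0,T];H^1),\qquad \|\psi_0\|_2=1,\qquad V\psi\in L^1(0,T;L^2_{loc}).$$
By Hardy's inequality this covers many-body Coulomb systems with arbitrary $H^1$ data. Write
$$r=|\psi|,\qquad \rho=r^2,\qquad w=u+iv=\na\psi/\psi,\qquad b=u+v,\qquad Q=-\Delta r/2r,$$
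with $w=0$ where $\psi=0$. Then $ru=\na r$ and $\int\rho|w|^2=\|\na\psi\|_2^2$.

Let $\psi^\ep=\eta_\ep*\psi$, where $\eta$ is a compactly supported mollifier in $x$, and put $g^\ep=iD\psi^\ep+\frac12\Delta\psi^\ep$. Then $\psi^\ep\to\psi$ in $C([0,T];H^1)$ and $g^\ep\to V\psi$ in $L^1(0,T;L^2_{loc})$. Also
\begin{equation}\label{cont}
D|\psi^\ep|^2+\na\cdot\Im(\bar\psi^\ep\na\psi^\ep)=2\Im(\bar\psi^\ep g^\ep).
\end{equation}
In the limit $D\rho+\na\cdot(\rho v)=0$. Hence $\int\rho_t=1$ and
\begin{equation}\label{FP}
D\rho+\na\cdot(\rho b)=\tfrac12\Delta\rho .
\end{equation}

Let $X$ be the coordinate process on $C([0,T];\R^d)$. Put $J_t(G)=\int_0^tG(s,X_s)ds$ and $B_t=X_t-X_0-J_t(a)$. Let $\W$ be the measure under which $X_0$ has Lebesgue distribution and $B$ is an independent Brownian motion. Since $\na\cdot a=0$, every $X_t$ has Lebesgue distribution, and $X_{T-t}$ is a process of the same kind with $-a(T-t,x)$ in place of $a$.

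Write $I_t(F)=\int_0^tF(s,X_s)\cdot dB_s$. Write $\hat I_t(F)$ for the corresponding It\^o integral of the reversed process over the same piece of path. Both are defined where $J_T(|F|^2)<\infty$. We drop the subscript when $t=T$. Convergence in measure refers to any probability equivalent to $\W$, and $H(\cdot|\cdot)$ is relative entropy. Four standard facts will be used.

\smallskip
{\bf (A2)} Suppose $J(|F_n-F|^2)\to0$ in measure on an event where $J(|F|^2)<\infty$. Then on that event $I_t(F_n)\to I_t(F)$ and $\hat I_t(F_n)\to\hat I_t(F)$ in measure, uniformly in $t$. By Doob's inequality $\sup_t|I_t(F)|$ and $\sup_t|\hat I_t(F)|$ have $L^2(\W)$ norm at most $4\|F\|_{L^2(dt\,dx)}$.

\smallskip
{\bf (A3)} If $F$ and $\na F$ are continuous then $J_t(\na\cdot F)=-I_t(F)-\hat I_t(F)$. This identity of Lyons and Zheng \cite{LZ} follows by writing $\int F\circ dX$ in It\^o form in both directions of time. By cutting off, it holds on the paths whose graphs stay in an open set where $F$ has this regularity.

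\smallskip
{\bf (A4)} Say that a probability law $\PP$ \emph{has drift} $F$ if $J(|F|^2)<\infty$ a.s.\ and $\beta_t=B_t-J_t(F)$ is a Brownian motion. If its initial density is $p$, then Girsanov's theorem, applied up to the times when $J_t(|F|^2)$ reaches $n$, gives (cf.\ \cite[Chapter 7]{LS})
$$\PP=p(X_0)\exp\big[I(F)-\tfrac12J(|F|^2)\big]\one_{\{J(|F|^2)<\infty\}}\W .$$
If $\PP'$ has the same initial density and drift $F'$, it follows that $H(\PP|\PP')=\frac12E_\PP J(|F-F'|^2)$ whenever the right side is finite.

\smallskip
{\bf (A5)} Let $q_t$ be a weakly continuous curve of probability densities with $Dq+\na\cdot(qF)=\frac12\Delta q$ and $\iint q|F|^2<\infty$. Then some law with drift $F$ has marginals $q_t$. This is a case of the superposition principle \cite[Theorem 2.5]{Tr}.

\begin{remark}
By \eqref{FP}, {\bf (A4)} and {\bf (A5)} there is exactly one law $\N$ with initial density $\rho_0$ and drift $b$, and its marginals are $\rho_t$. This is \emph{Nelson's law}. Its construction at finite energy is due to Carlen \cite{Ca}. For the avoidance of nodes see Zheng \cite{Zh}.\bs
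\end{remark}

\begin{remark}\label{rNag}
Nagasawa's theorem \cite{Nag} says that $\psi=e^{R+iS}$ solves \eqref{SE} exactly when $\phi=e^{R+S}$ and $\hat\phi=e^{R-S}$ solve
$$D\phi+\tfrac12\Delta\phi+c\phi=0;\qquad -D\hat\phi+\tfrac12\Delta\hat\phi+c\hat\phi=0,$$
with $c=-V-2DS-|\na S|^2$. Since $DS+\frac12|\na S|^2+V+Q=0$, one has $c=V+2Q$ for every $a$. (Proposition 6.1 of \cite{C} has an additional term $2a(S-S')$, which comes from a misprint of $aS$ for $aS'$.) The associated path law is $\hat\phi(0,X_0)e^{J(c)}\phi(T,X_T)\W$. The pair $(\phi,\hat\phi)$ remains in use. The recent paper \cite{Du} notes that its global meaning is delicate in the presence of nodes, and \cite{KW} studies a related nodal obstruction in one dimension.\bs
\end{remark}

\begin{remark}
Mikami \cite{Mi} and Cattiaux and L\'eonard \cite{CL} constructed the law of least entropy with prescribed marginals. Its drift lies in the $L^2(\rho)$ closure of gradients, and Mikami observed that it need not be Nelson's process. Baradat and L\'eonard \cite{BL} write the densities of such minimizers, and of general Markov laws, through abstract additive functionals. We identify the functional for $\N$, decide for which $\psi$ the two laws agree, and compare $\N$ with all Schr\"odinger processes, whatever their marginals.\bs
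\end{remark}

\begin{remark}
The role of circulation in stochastic mechanics was stressed by Wallstrom \cite{Wa}. Bianchini \cite{Bi} recovers a circle valued phase from integer circulation on almost every closed curve, and the step (ii)$\Rightarrow$(iii) of Theorem \ref{tP} is a real valued relative of his result. The step (iii)$\Rightarrow$(i) rests on the density of smooth functions in weighted Sobolev spaces \cite{RZ,CF}, which we obtain from the commutator argument of \cite{DL}. Theorem \ref{tV} is in the spirit of Bethuel's approximation theorem for sphere valued maps \cite{Be}.\bs
\end{remark}

\section{DIFFUSION AND THE QUANTUM POTENTIAL}

For $\psi\in H^1$ the potential $Q$ need not be a function, so its integral along a path has to be constructed. Let $Q^\ep$, $w^\ep$, $u^\ep$, $b^\ep$ be formed from $\psi^\ep$.

\begin{theorem}\label{tA}
Let $\psi$ be a finite energy solution.
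\begin{enumerate}
\item[(i)] There is a continuous process $Y$ such that $Y_t=\psi(t,X_t)$ $\W$-a.e.\ for each $t$. Put $\Omega_0=\{\min_t|Y_t|>0\}$, and on $\Omega_0$ let $\Theta$ be the continuous increment of $\arg Y_t$ over $[0,T]$.
\item[(ii)] On $\Omega_0$ the integrals $J(Q^\ep)$ converge in measure to
$$J(Q):=\tfrac12\big[I(u)+\hat I(u)-J(|u|^2)\big].$$
If $\psi\in L^2(0,T;H^2)$ this is the ordinary integral of $Q$.
\item[(iii)] Nelson's law is
\begin{equation}\label{FK}
\N=\one_{\Omega_0}\,|Y_0|\,|Y_T|\;e^{\Theta}\,\exp\big[J(V)+2J(Q)\big]\;\W .
\end{equation}
\end{enumerate}
\end{theorem}

\emph{Proof. Step 1: continuity along paths.} Take $\zeta\in C_c^\infty(\R^d)$, and put $f=\zeta(\psi^\ep-\psi^{\ep'})$ and $g=iDf+\frac12\Delta f$. It\^o's formula and {\bf (A3)} give
$$f(t,X_t)=f(0,X_0)+\tfrac{1-i}2I_t(\na f)-\tfrac{1+i}2\hat I_t(\na f)-iJ_t(g).$$
By {\bf (A2)} and Minkowski's inequality,
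$$\big\|\sup_t|f(t,X_t)|\big\|_{L^2(\W)}\le\|f_0\|_2+C\|\na f\|_{L^2_tL^2_x}+\|g\|_{L^1_tL^2_x}.$$
The right side tends to $0$ as $\ep,\ep'\to0$. Paths are bounded, so $Y^\ep_t=\psi^\ep(t,X_t)$ converges in measure, uniformly in $t$. This gives (i). Note also that $J(|\na\psi|^2)$ and $J(|V\psi|)$ are finite a.e., and that $J(|\na\psi^\ep-\na\psi|^2)$ and $J(|g^\ep-V\psi|)$ tend to $0$ in measure.

\emph{Step 2: nodes.} We claim that $\Omega_0$ agrees a.e.\ with
$$\Omega_1=\{Y_0\ne0,\ J(|w|^2)<\infty\}.$$
The inclusion $\Omega_0\subset\Omega_1$ is clear. For $\delta>0$ let $u_\delta+iv_\delta=\bar\psi\na\psi/(\rho+\delta)$, define $u_\delta^\ep,v_\delta^\ep$ likewise, and put $G=\frac12\log(|\psi^\ep|^2+\delta)$. Then $\na G=u_\delta^\ep$, and \eqref{cont} gives
$$DG=-\tfrac12\na\cdot v_\delta^\ep-u_\delta^\ep\cdot v_\delta^\ep+\frac{\Im(\bar\psi^\ep g^\ep)}{|\psi^\ep|^2+\delta}.$$
Apply It\^o's formula and {\bf (A3)}, and let $\ep\to0$. The last term disappears because $V$ is real, leaving
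$$\log\frac{|Y_t|^2+\delta}{|Y_0|^2+\delta}=I_t(u_\delta+v_\delta)-\hat I_t(u_\delta-v_\delta)-2J_t(u_\delta\cdot v_\delta).$$
Now $u_\delta+iv_\delta=w\rho/(\rho+\delta)$. By dominated convergence and {\bf (A2)}, the right side converges uniformly in $t$, a.e.\ on $\Omega_1$, along a sequence $\delta\to0$. So the left side stays bounded and $Y$ has no zero.

\emph{Step 3: the exponent.} On $\Omega_0$, Step 1 shows that $Y^\ep$ is zero free outside events of vanishing measure, that its winding angle $\Theta^\ep$ tends to $\Theta$, and that $J(|w^\ep-w|^2)\to0$, all in measure. Since $-2Q^\ep=\na\cdot u^\ep+|u^\ep|^2$, the limit in (ii) follows from {\bf (A3)} and {\bf (A2)}. For $\psi\in L^2(0,T;H^2)$ pass to the limit instead in $-2Q^\ep=\Re(\Delta\psi^\ep/\psi^\ep)+|\Im w^\ep|^2$.

With $h^\ep=g^\ep/\psi^\ep$, It\^o's formula gives
$$d\log Y^\ep=w^\ep\cdot dB+\big[\tfrac{1+i}2\na\cdot w^\ep+\tfrac i2w^\ep\cdot w^\ep-ih^\ep\big]dt .$$
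The real and imaginary parts of the bracket add up to $-2Q^\ep-\frac12|b^\ep|^2-\Re h^\ep+\Im h^\ep$. Also $J(|h^\ep-V|)\to0$ in measure on $\Omega_0$. Integrating and letting $\ep\to0$ we get
\begin{equation}\label{expo}
\log|Y_T/Y_0|+\Theta+J(V)+2J(Q)=I(b)-\tfrac12J(|b|^2)\quad\text{on }\Omega_0 .
\end{equation}

\emph{Step 4: the density.} We have $E_\N J(|w|^2)=\int_0^T\|\na\psi_t\|_2^2dt<\infty$, so $\N(\Omega_1)=1$. In the formula {\bf (A4)} for $\N$ the indicator may therefore be replaced by that of $\Omega_1=\Omega_0$. Since $\rho_0(X_0)=|Y_0|^2$, \eqref{expo} gives \eqref{FK}.\bs

\begin{remark}\label{rrev}
If $\psi=e^{R+iS}$ is a classical solution then $\Theta=S(T,X_T)-S(0,X_0)$, and \eqref{FK} is the law of Remark \ref{rNag}. In general \eqref{FK} is symmetric under time reversal, which replaces $\psi_t$ by $\bar\psi_{T-t}$ and $a$ by $-a(T-t,x)$. So {\bf (A4)} applies in both directions, and
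$$H(\N|\rho_0(X_0)\W)=\tfrac12\iint\rho|u+v|^2,\qquad H(\N|\rho_T(X_T)\W)=\tfrac12\iint\rho|u-v|^2$$
are both finite.\bs
\end{remark}

The converse half of Nagasawa's theorem also extends across the nodes.

\begin{proposition}\label{pconv}
Let $\psi$ satisfy {\bf (A1)}, with $\partial_t\psi$ and $\na^2\psi$ in $L^2(dt\,dx)$. Suppose that a law with drift $b$ has marginals $\rho_t$, and that its restriction to each $[0,t]$ is given by \eqref{FK} with $t$ in place of $T$. Then $\psi$ solves \eqref{SE}.
\end{proposition}

\emph{Proof.} The derivatives of $\psi$ vanish a.e.\ on $\{\psi=0\}$, so $iD\psi+\frac12\Delta\psi=V'\psi$ for some complex $V'$. Then $D\rho+\na\cdot(\rho v)=2\rho\,\Im V'$. The marginals satisfy \eqref{FP}, so $V'$ can be taken real. Theorem \ref{tA} gives \eqref{FK} with $V'$ in place of $V$. Hence a.s.\ $J_t(V-V')=0$ for all $t$, and $V\psi=V'\psi$ a.e.\bs

\section{REMARKS ON VORTICES}

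Time is frozen in this section. A closed polygon $\gamma$ with $k$ vertices is a point of $\R^{dk}$, and ``almost every polygon'' refers to Lebesgue measure for each $k$. On almost every polygon an $L^2$ function is square integrable and an $H^1$ function is absolutely continuous. Moreover
$$\sup_\gamma|h|^2\le|\gamma|^{-1}\oint_\gamma|h|^2+2\oint_\gamma|h|\,|\na h| ,$$
where $|\gamma|$ is the length. Integrating over translates of $\gamma$ yields the following fact.

\smallskip
{\bf (B1)} If $h_n\to0$ in $L^2_{loc}$ and $\na h_n$ is bounded in $L^2$, then a subsequence tends to $0$ uniformly on almost every polygon. If the $h_n$ also depend on $t$ and the norms are taken in $(t,x)$, the conclusion holds for almost every $(t,\gamma)$.

\smallskip
Fix $0\le r\in H^1(\R^d)$ and $\rho=r^2$. Call a segment or polygon \emph{admissible} if the minimum of $r$ on it is positive. Let $\cG_\rho$ be the closure in $L^2(\rho)$ of $\{\na\varphi:\varphi\in C_c^\infty\}$.

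\begin{theorem}\label{tP}
For a real vector field $F\in L^2(\rho)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $F\in\cG_\rho$.
\item[(ii)] $\oint_\gamma F\cdot dl=0$ for almost every admissible polygon.
\item[(iii)] There is a real Borel function $S$ with $S(y)-S(x)=\int_{[x,y]}F\cdot dl$ for almost every admissible segment.
\end{enumerate}
For any $S$ as in (iii) there are $\varphi_n\in C_c^\infty$ with $\varphi_n\to S$ a.e.\ and $\na\varphi_n\to F$ in $L^2(\rho)$.
\end{theorem}

\emph{Proof.} (i)$\Rightarrow$(ii). For a fixed polygon $\gamma$ and any $\varphi\in C_c^\infty$, the Schwarz inequality gives
\begin{equation}\label{loop}
\int\Big(\min_{x+\gamma}\rho\Big)\Big|\oint_{x+\gamma}F\cdot dl\Big|^2dx\le|\gamma|^2\int\rho\,|F-\na\varphi|^2 ,
\end{equation}
where the integrand on the left is $0$ for inadmissible translates. The right side can be made arbitrarily small.

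(ii)$\Rightarrow$(iii). Call $(x,y)$ an edge if $[x,y]$ is admissible, and let $\omega(x,y)$ be the integral of $F$ over it. A chain from $o$ to $x$ is a sequence $(o,z_1,\dots,z_k,x)$, $k\ge1$, in which consecutive pairs are edges. Let $C_o$ be the set of $x$ for which, for some $k$, such chains have positive measure in $(z_1,\dots,z_k)$. Two chains from $o$ to $x$ form an admissible polygon. So (ii) and Fubini's theorem show that almost every $o$ has the following two properties.
\begin{itemize}
\item For a.e.\ $x\in C_o$ the sum of $\omega$ has the same value $S_o(x)$ along almost all chains from $o$ to $x$, of whatever length. The function $S_o$ is measurable, being an average over chains.
\item For a.e.\ edge $(x,y)$ with $x\in C_o$, one has $y\in C_o$ and $S_o(y)-S_o(x)=\omega(x,y)$. Indeed, for a.e.\ such edge the neighbors of $y$ in $C_o$ have positive measure, and one can append $y$ to the chains which end at them.
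\end{itemize}
Choose countably many such points $o_n$ so that $C=\bigcup C_{o_n}$ has maximal Gaussian measure. Almost no edge leaves $C$. If the edges with both ends outside $C$ had positive measure, then so would the chains $(o,z,x)$ outside $C$, by the Schwarz inequality. A further point $o$ would then enlarge $C$, which is impossible. Hence almost every edge has both ends in one of the sets $C_{o_n}\setminus\bigcup_{m<n}C_{o_m}$. Put $S=S_{o_n}$ on that set and $S=0$ off $C$.

(iii)$\Rightarrow$(i). Let $g(s)=n\tanh(s/n)$, $f=g(S)$ and $K=rg'(S)F\in L^2$. We first show that
\begin{equation}\label{prod}
\na(rf)=f\na r+K .
\end{equation}
Take almost any direction $e$ and almost any line parallel to it. On each component interval of $\{r>0\}$ in the line, (iii) shows that $S$ agrees a.e.\ with a primitive of $F\cdot e$. There $rf$ is locally absolutely continuous, with the square integrable derivative $(f\na r+K)\cdot e$. Since $f$ is bounded, $rf$ tends to $0$ at the finite endpoints. Outside these intervals $rf$ and $(f\na r+K)\cdot e$ vanish a.e. Summing over the intervals shows that $rf$ is in $H^1$ on the line, with this derivative. Using $d$ independent directions gives \eqref{prod}.

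By \eqref{prod},
$$r\na(\eta_\ep*f)-\eta_\ep*K=\int\frac{r(x)-r(x-\ep z)}{\ep}f(x-\ep z)\na\eta(z)\,dz+\eta_\ep*(f\na r).$$
The difference quotient tends to $z\cdot\na r$ in $L^2$, and $f(\cdot-\ep z)\to f$ boundedly and locally in measure. So the integral tends in $L^2$ to $f\int(z\cdot\na r)\na\eta\,dz=-f\na r$. Therefore $r\na(\eta_\ep*f)\to K$ in $L^2$. As $f$ is bounded and $r\in L^2$, we may cut $\eta_\ep*f$ off at infinity. Finally $g(S)\to S$ and $g'(S)\to1$ boundedly as $n\to\infty$, and a diagonal sequence gives the $\varphi_n$.\bs

\medskip
Now let $\psi\in H^1$ be complex and $r=|\psi|$. On almost every admissible polygon $\psi$ has a winding number $n(\psi,\gamma)\in\mathbb Z$, and
$$\oint_\gamma u\cdot dl=0,\qquad \oint_\gamma v\cdot dl=2\pi n(\psi,\gamma).$$
In particular $u\in\cG_\rho$. Call $\psi$ \emph{vortex free} if $n(\psi,\gamma)=0$ for almost every admissible $\gamma$. For continuous $\psi$ this means that $\psi$ has a continuous logarithm on $\{\psi\neq0\}$. Real functions are vortex free, and so are all functions when $d=1$. Define the \emph{vortex energy}
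$$\cE(\psi)=\tfrac12\inf_{\varphi\in C_c^\infty}\int\rho\,|v-\na\varphi|^2 .$$

\begin{theorem}\label{tV}
For nonzero $\psi\in H^1$,
\begin{equation}\label{Emin}
\cE(\psi)=\min\Big\{\tfrac12\int\rho|F|^2:\ \oint_\gamma F\cdot dl=2\pi n(\psi,\gamma)\text{ for a.e.\ admissible }\gamma\Big\}.
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\psi$ is vortex free.
\item[(ii)] $\cE(\psi)=0$.
\item[(iii)] $\psi$ is a strong $H^1$ limit of functions $e^{R_n+iS_n}$ with $R_n,S_n$ smooth and real.
\item[(iv)] $\psi$ is a weak $H^1$ limit of vortex free functions.
\end{enumerate}
\end{theorem}

\emph{Proof.} By Theorem \ref{tP}, $F$ has the same circulations as $v$ exactly when $v-F\in\cG_\rho$. This gives \eqref{Emin} and (i)$\Leftrightarrow$(ii).

Assume (i), and take $S$ from Theorem \ref{tP} with $F=v$. Then $\psi e^{-iS}/r$ has equal values at the two ends of almost every admissible segment. Adding its principal argument to $S$ preserves property (iii) of Theorem \ref{tP} and achieves $\psi=re^{iS}$. With the corresponding $\varphi_n$,
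$$\na(re^{i\varphi_n})=e^{i\varphi_n}(\na r+ir\na\varphi_n)\longrightarrow e^{iS}(\na r+irv)=\na\psi\quad\text{in }L^2 .$$
Replacing $r$ by its convolution with a narrow Gaussian gives (iii). Clearly (iii) implies (iv). Under (iv), Rellich's theorem and {\bf (B1)} give a subsequence converging uniformly on almost every polygon. Winding numbers pass to such limits, so (i) holds.\bs

\begin{corollary}\label{cF}
Two $H^1$ states with the same $\rho$, the same $\na\cdot(\rho v)$ and the same winding numbers have the same $v$. Hence, for given $a$, the law $\N$ is determined by the densities $\rho_t$ and the winding numbers of $\psi_t$.
\end{corollary}

\emph{Proof.} The difference of the velocities lies in $\cG_\rho$ by Theorem \ref{tP}, and it is orthogonal to $\cG_\rho$ by hypothesis. For solutions use $\na\cdot(\rho v)=-D\rho$.\bs

\medskip
This is a finite energy form of Feenberg's claim that $\rho$ and $\partial_t\rho$ determine the state. That vortices spoil the original claim was pointed out in \cite{GGT}.

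\section{HYDRODYNAMICS AND SCHR\"ODINGER PROCESSES}

We now ask whether the factor $e^\Theta$ in \eqref{FK} can be absorbed into some other rate. To allow the widest choice, call a \emph{Schr\"odinger process} any probability law of the form
\begin{equation}\label{SP}
\PP=\hat\phi(X_0)\,e^{J(c)}\,\phi(X_T)\;\one_{\{J(|c|)<\infty\}}\;\one_{\{(t,X_t)\in O\text{ for all }t\}}\;\W .
\end{equation}
Here $\phi,\hat\phi$ are nonnegative Borel functions, $c$ is any Borel function with values in $[-\infty,\infty]$, and $O$ is relatively open in $[0,T]\times\R^d$. Let $\fS$ be the closure of this class in total variation. Call a law \emph{regular} if it has an initial density and a drift $\na\varphi$ with $\varphi\in C_b^\infty$.

\begin{lemma}\label{lreg}
Regular laws are Schr\"odinger processes with $c\in C_b^\infty$, and they are dense in $\fS$.
\end{lemma}

\emph{Proof.} By {\bf (A4)} and It\^o's formula a regular law has the form \eqref{SP}, with $c=-D\varphi-\frac12\Delta\varphi-\frac12|\na\varphi|^2$. Conversely, we approximate the density in \eqref{SP} in $L^1(\W)$ in three stages, and normalize at the end.

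First replace $O$ by closed subsets whose interiors increase to $O$. The indicator for such a closed set is produced by putting $c=-\infty$ outside it. Next replace $\hat\phi$ by $\min(\hat\phi,n)\one_{|x|\le n}$, replace $\phi$ by $\min(\phi,n)$, and change the sign of $c$ where $c>n$. In both stages the densities increase to the given one. Now $c$ is bounded above, and with $e^{-\infty}=0$ the remaining indicator is superfluous. Finally replace $c$ by $\max(c,-m)$ and $\phi$ by $\max(\phi,1/m)$, and then mollify $c$ and $\log\phi$. This stage is dominated by a multiple of $\hat\phi(X_0)$.

For the resulting data, the solution of $D\Phi+\frac12\Delta\Phi+c\Phi=0$ with $\Phi_T=\phi$ lies in $C_b^\infty$ and is bounded away from $0$. By It\^o's formula the normalized law has drift $\na\log\Phi$.\bs

\medskip
The next estimate is a form of one due to F\"ollmer \cite{Fo}.

\begin{lemma}\label{lfish}
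If a law $\PP$ has marginal densities $q_t$, then
$$\int_0^T\|\na\sqrt{q_t}\|_2^2\,dt\le M:=H(\PP|\rho_0(X_0)\W)+H(\PP|\rho_T(X_T)\W).$$
\end{lemma}

\emph{Proof.} Assume $M<\infty$ and let $F\in C_c^\infty$. The exponential of $I(F)-\frac12J(|F|^2)$ has mean $1$ under $\rho_0(X_0)\W$. So the $\PP$-mean of this exponent is at most the first entropy. The same holds for $\hat I$ and the second entropy. Adding and using {\bf (A3)} gives $\iint q(-\na\cdot F-|F|^2)\le M$. By scaling $F$ and the Riesz theorem, $\na q=q\xi$ with $\iint q|\xi|^2\le4M$. This is the claim.\bs

\begin{theorem}\label{tB}
For every finite energy solution,
\begin{equation}\label{main}
\min_{\PP\in\fS}H(\N|\PP)=\int_0^T\cE(\psi_t)\,dt .
\end{equation}
The minimizer is unique and has marginals $|\psi_t|^2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\psi_t$ is vortex free for every $t\in[0,T]$.
\item[(ii)] $H(\N|\PP_n)\to0$ for some Schr\"odinger processes $\PP_n$ with smooth bounded rates.
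\item[(iii)] $\N\in\fS$.
\item[(iv)] $\N$ minimizes $H(\,\cdot\,|\rho_0(X_0)\W)$ among the laws with marginals $|\psi_t|^2$.
\end{enumerate}
\end{theorem}

\emph{Proof. Step 1: the candidate.} Let $\|\cdot\|$ be the norm of $L^2(\rho\,dt\,dx)$. Let $b_*$ be the projection of $b$ onto the closure of the gradients $\na\varphi$, $\varphi\in C_c^\infty([0,T]\times\R^d)$. Then $b_*(t)\in\cG_{\rho_t}$ for a.e.\ $t$. Testing with countably many products $\chi(t)\varphi(x)$ shows that $(b-b_*)(t)\perp\cG_{\rho_t}$ for a.e.\ $t$. Since $u_t\in\cG_{\rho_t}$,
$$\tfrac12\|b-b_*\|^2=\int_0^T\cE(\psi_t)\,dt .$$
Equation \eqref{FP} holds with $b_*$ in place of $b$, so {\bf (A5)} gives a law $\PP_*$ with drift $b_*$ and marginals $\rho_t$. Choose $\na\varphi_n\to b_*$, and let $\PP_n$ be the regular law with initial density $\rho_0$ and drift $\na\varphi_n$. By {\bf (A4)}, $H(\PP_*|\PP_n)\to0$, so $\PP_*\in\fS$ by Pinsker's inequality. Again by {\bf (A4)}, $H(\N|\PP_*)=\frac12\|b-b_*\|^2$.

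\emph{Step 2: the drift of a competitor.} Let $\PP\in\fS$ with $H(\N|\PP)<\infty$, and let $p$ be its initial density. By Lemma \ref{lreg}, $\PP$ is a limit of regular laws with gradient drifts $F_n$. Let $Z^n_t$ and $Z_t$ be the density martingales of these laws and of $\PP$ with respect to $\W$.

By Doob's inequality $Z^n\to Z$ in measure, uniformly in $t$. So the quadratic variation of $Z^n-Z^m$, which is
$$\int_0^T|Z^n_tF_n(t,X_t)-Z^m_tF_m(t,X_t)|^2dt,$$
tends to $0$ in measure. Since $\N\ll\PP$, we have $\min_tZ_t>0$ $\N$-a.s. Hence $J(|F_n-F_m|^2)\to0$ in $\N$-probability. Pass to a subsequence with $\sum_nJ(|F_{n+1}-F_n|^2)^{1/2}<\infty$ a.s. Let $F=\lim F_n$ where the limit exists, and $F=0$ elsewhere. Then $J(|F_n-F|^2)\to0$ $\N$-a.s., and {\bf (A2)} gives
\begin{equation}\label{Z}
Z_T=p(X_0)\exp\big[I(F)-\tfrac12J(|F|^2)\big]\qquad\N\text{-a.s.}
\end{equation}

Let $\beta$ be the Brownian motion of $\N$. Put $M_t=\int_0^t(F-b)\cdot d\beta$ and $L_t=\exp(M_t-\frac12\langle M\rangle_t)$. By \eqref{Z},
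$$H(\N|\PP)=E_\N\big[\log(\rho_0/p)(X_0)-\log L_T\big].$$
Let $\tau$ be the first time that $\langle M\rangle$ reaches $k$, or $T$ if it never does. As $L$ is a positive supermartingale, Jensen's inequality gives $E_\N\log(L_T/L_\tau)\le0$. Also $E_\N\log L_\tau=-\frac12E_\N\langle M\rangle_\tau$. Letting $k\to\infty$,
\begin{equation}\label{low}
H(\N|\PP)\ge H(\rho_0|p)+\tfrac12\|b-F\|^2 .
\end{equation}
In particular $F\in L^2(\rho\,dt\,dx)$.

\emph{Step 3: this drift has no circulation.} The $F_n$ need not converge in $L^2(\rho)$, so we condition. By Egorov's theorem there are events $E_k$ with $\frac12\le\N(E_k)\to1$, on each of which $J(|F_n-F|^2)\to0$ uniformly. Let $q^k_t$ be the marginal densities of $\N(\cdot|E_k)$. Then $F_n\to F$ in $L^2(q^k\,dt\,dx)$, so $F_t\in\cG_{q^k_t}$ for a.e.\ $t$.

For either of the measures $\mathbb Q=\rho_0(X_0)\W$ and $\mathbb Q=\rho_T(X_T)\W$ we have
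$$H\big(\N(\cdot|E_k)\,\big|\,\mathbb Q\big)\le\log2+2E_\N\log^+(d\N/d\mathbb Q),$$
and this is finite by Remark \ref{rrev}. By Lemma \ref{lfish}, $\sqrt{q^k}$ is bounded in $L^2(0,T;H^1)$. It converges to $r$ in $L^2(dt\,dx)$, because $\N(\cdot|E_k)\to\N$ in total variation. By {\bf (B1)}, along a subsequence $\sqrt{q^k_t}\to r_t$ uniformly on $\gamma$ for a.e.\ $(t,\gamma)$.

Thus for a.e.\ $t$, almost every polygon admissible for $r_t$ is admissible for some $\sqrt{q_t^k}$. Theorem \ref{tP} for the weight $q_t^k$ shows that $F_t$ has zero circulation on it. Theorem \ref{tP} for the weight $\rho_t$ then gives $F_t\in\cG_{\rho_t}$.

\emph{Step 4: the minimum.} By Step 3, $\|b-F\|^2=\|b-b_*\|^2+\|b_*-F\|^2$. With \eqref{low} and Step 1 this proves \eqref{main}. Equality forces $p=\rho_0$ and $F=b_*$. By \eqref{FK}, $\N$ and $\W$ are equivalent on $\Omega_0$, so \eqref{Z} shows that $\PP=\PP_*$ on $\Omega_0$. Since $\PP_*$ has marginals $\rho_t$, it is carried by $\Omega_1=\Omega_0$. Hence $\PP=\PP_*$.

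\emph{Step 5: the equivalences.} If (i) holds then $b=b_*$ and $\N=\PP_*$, so Step 1 gives (ii). Pinsker's inequality gives (ii)$\Rightarrow$(iii). Under (iii), \eqref{main} and Theorem \ref{tV} show that $\psi_t$ is vortex free for a.e.\ $t$. Vortex free functions form a closed set and $t\mapsto\psi_t$ is continuous, so (i) follows.

For (iv) we recall the duality argument (cf.\ \cite{Mi,CL}). By It\^o's formula the mean of $I(\na\varphi)$ depends only on the marginals. So, as in Lemma \ref{lfish}, every law $\PP$ with marginals $\rho_t$ satisfies
$$H(\PP|\rho_0(X_0)\W)\ge\sup_\varphi\iint\rho\big(b\cdot\na\varphi-\tfrac12|\na\varphi|^2\big)=\tfrac12\|b_*\|^2,$$
with equality for $\PP_*$. The value for $\N$ is $\frac12\|b\|^2$. Thus (iv) means $b=b_*$, which is equivalent to (iii) by \eqref{main}.\bs

\begin{example}
Let $\psi$ be the hydrogen eigenstate with quantum numbers $(n,\ell,m)$, $m\ne0$, so that $a=0$ and $V=-1/|x|$. Here $\na\cdot(\rho v)=0$, so $v\perp\cG_\rho$, and $|v|=|m|/(|x|\sin\theta)$. The standard averages are
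$$\langle|x|^{-2}\rangle=\frac{2}{n^3(2\ell+1)},\qquad\langle\sin^{-2}\theta\rangle=\frac{2\ell+1}{2|m|}.$$
Therefore $\cE(\psi)=|m|/2n^3$. Over one Kepler period $T=2\pi n^3$, the least relative entropy in \eqref{main} is exactly $\pi|m|$.\bs
\end{example}

\begin{remark}
In one dimension Theorem \ref{tB} gives $\N\in\fS$ for every finite energy solution. Even there the factor $e^\Theta$ in \eqref{FK} is needed. Suppose a smooth $\psi$ has a nondegenerate zero at an interior point of the $(t,x)$ strip. Two paths in $\Omega_0$ which differ only by passing on opposite sides of it have values of $\Theta$ differing by $2\pi$. So $e^\Theta$ is not a product of endpoint factors.\bs
\end{remark}

\subsection{GENERIC STATES}

Let $\cV\subset H^1$ be the set of vortex free functions. It is closed by Theorem \ref{tV}. Initial data are normalized before $\N$ is formed.

\begin{theorem}\label{tC}
Let $d\ge2$ and $a=0$, and let $V=V(x)$ satisfy $\|Vf\|_2\le C\|f\|_{H^1}$.
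\begin{enumerate}
\item[(i)] For an open dense set of $\psi_0\in H^1$, one has $\N\notin\fS$ for every $T>0$.
\item[(ii)] In the complete metric space $\cV$, the data for which $\N\in\fS$ for some $T>0$ form a meager set.
\end{enumerate}
\end{theorem}

\emph{Proof.} (i) By Theorem \ref{tB} it suffices to show that the complement of $\cV$ is dense. Given $\chi\in C_c^\infty$, add a small multiple of a cut off translate of $x_1+ix_2$, supported away from $\chi$. The sum is not in $\cV$.

(ii) Let $U_t$ be the propagator and $U_t^0$ the free one. The potential is infinitesimally bounded relative to $\Delta$, so the Hamiltonian has form domain $H^1$ and $U_t$ is a bounded, strongly continuous group on $H^1$. Duhamel's formula gives $\|U_tf-U_t^0f\|_2\le Ct\|f\|_{H^1}$. The sets
$$\cV_T=\{f:U_tf\in\cV\text{ for }0\le t\le T\}$$
are closed. By Theorem \ref{tB} it suffices to show that each has empty interior in $\cV$.

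Take a real $\sigma\in C_c^\infty$ equal to $x_1+x_2^3$ near $0$. Near $0$, uniformly as $s\to0$,
$$\Re\,U_s^0\sigma=x_1+x_2^3+O(s^2),\qquad s^{-1}\Im\,U_s^0\sigma=3x_2+O(s).$$
Fix a small $s>0$. Then $U_s^0\sigma$ has winding number $1$ on a small square about $0$ in the $(x_1,x_2)$ plane, and on all nearby polygons.

Cutting off the functions in Theorem \ref{tV}(iii) shows that $\cV\cap C_c^\infty$ is dense in $\cV$. Take $\chi$ in this set, a point $y$ outside its support, and $\kappa>0$. Put
$$f_\lambda(x)=\chi(x)+\kappa\lambda^{1-d/2}\sigma\big((x-y)/\lambda\big).$$
For small $\lambda$ the supports are disjoint, so $f_\lambda\in\cV$, and $\|f_\lambda-\chi\|_{H^1}\le C\kappa$. The functions
$$h_\lambda(z)=\lambda^{d/2-1}(U_{\lambda^2s}f_\lambda)(y+\lambda z)$$
have gradients bounded in $L^2$. This rescaling multiplies $L^2$ norms by $\lambda^{-1}$. Duhamel's bound and $\|U^0_t\chi-\chi\|_2\le Ct$ therefore give
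$$h_\lambda(z)=\lambda^{d/2-1}\chi(y+\lambda z)+\kappa\,U_s^0\sigma(z)+O_{L^2}(\lambda).$$
The first term vanishes on any fixed ball once $\lambda$ is small. So $h_\lambda\to\kappa U_s^0\sigma$ in $L^2_{loc}$, and {\bf (B1)} shows that $h_\lambda\notin\cV$ for some arbitrarily small $\lambda$. For such $\lambda$ with $\lambda^2s\le T$ we have $f_\lambda\notin\cV_T$. Since $\kappa$ is arbitrary, the proof is complete.\bs

\section{RECAPITULATION}

We collect the principal formulas, valid for every finite energy solution.
\begin{enumerate}
\item Nelson's law has the density
$$\frac{d\N}{d\W}=\one_{\Omega_0}\,|\psi(0,X_0)|\,|\psi(T,X_T)|\exp\Big[\Theta+\int_0^T(V+2Q)(t,X_t)\,dt\Big],$$
where the integral of $Q$ is understood as in Theorem \ref{tA}(ii).
\item The vortex energy $\cE(\psi)$ is the least kinetic energy of a flow with density $|\psi|^2$ and circulations $2\pi n(\psi,\gamma)$. By \eqref{loop}, every polygon $\gamma$ gives the lower bound
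$$\cE(\psi)\ge\frac{2\pi^2}{|\gamma|^2}\int n(\psi,x+\gamma)^2\min_{x+\gamma}|\psi|^2\,dx .$$
\item The least relative entropy of $\N$ with respect to $\fS$ is $\int_0^T\cE(\psi_t)dt$. It vanishes exactly when every $\psi_t$ lies in the $H^1$ closure of the functions $e^{R+iS}$.
\end{enumerate}

\section{CONCLUSIONS}

With numbers referring to Section 6, the position is as follows.
\begin{enumerate}
\item The relation $c=V+2Q$ needs neither smoothness nor the absence of nodes. The quantum potential accounts for the weight of a path together with one further term, the winding angle.
\item The winding numbers are precisely the information in Nelson's law which the densities $|\psi_t|^2$ do not contain.
\item With the reference motion $\W$ fixed by the SE, the identification of QM with Schr\"odinger processes extends, by closure, to the vortex free solutions and to no others. This covers all of one dimensional finite energy QM. It excludes every hydrogen state with $m\neq0$ and the generic state in higher dimensions.
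\end{enumerate}
Two limits should be kept in view. For a vortex free solution we obtain $\N$ as a limit of Schr\"odinger processes, and we do not claim that the limit itself has the form \eqref{SP} with a pointwise rate. Also the configuration space is Euclidean throughout. On the fractal spaces contemplated in \cite{C} polygons are not available, and another family of loops would have to take their place.

\end{document}
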